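\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A Lyapunov function for 3D NSEs with transport noise]{Absence of blow-up in the 3D Navier--Stokes equations with transport noise via a Lyapunov function}
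\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agresti recently proved that a suitable transport noise makes solutions of the 3D Navier--Stokes equations global and smooth with high probability, uniformly over any given ball in a subcritical Besov space of positive smoothness. We give a short proof of this theorem for the same class of data. Our noise is spread over many dyadic scales and is weak on each of them. It\^o's formula and elementary Littlewood--Paley estimates then show that $\sum_j\|\Delta_ju\|_{L^r}^r$, with $r$ slightly larger than $3$, is a supermartingale until it reaches a level that grows with the total noise intensity. No scaling limit is taken.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Navier--Stokes equations (NSEs) with transport noise on $\T^3=\R^3/\Z^3$:
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
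\partial_tu+(u\cdot\nabla)u&=-\nabla P+\Delta u+\sqrt{\frac{3\mu}{2}}\sum_{k,\alpha}\big[-\nabla\wt P_{k,\alpha}+\theta_k(\sigma_{k,\alpha}\cdot\nabla)u\big]\circ\dot W^{k,\alpha}_t,\\
\nabla\cdot u&=0,\qquad u(0)=u_0.
\end{aligned}
\right.
\end{equation}
The unknowns are the velocity $u$ and the pressures $P$ and $\wt P_{k,\alpha}$. The indices are $k\in\Z^3_0=\Z^3\setminus\{0\}$ and $\alpha\in\{1,2\}$. The divergence-free Fourier modes $\sigma_{k,\alpha}$ and the Brownian motions $W^{k,\alpha}$ are defined in Subsection \ref{ss:noise}, and $\circ$ indicates the Stratonovich integral. We are free to choose the intensity $\mu>0$ and the coefficients $\theta\in\ell^2(\Z^3_0)$. Our aim is a short proof of the following theorem of Agresti \cite{A26}.

\begin{theorem}[Informal version of Theorem \ref{t:main}]
Take $\varepsilon\in(0,1)$ and a ball in a subcritical Besov space of positive smoothness, for example in $H^\gamma$ with $\gamma>1/2$ or in $W^{\gamma,3}$ with $\gamma>0$. One can choose $\mu$ and a finitely supported $\theta$ so that, for each divergence-free $u_0$ in the ball, the smooth solution of \eqref{eq:NS} is global with probability greater than $1-\varepsilon$.
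\end{theorem}

The difficulty is that a large noise is not a perturbation of the Laplacian. It cancels in the $L^2$ balance, but that balance is supercritical. In $L^r$ with $r>3$, the pressures $\wt P_{k,\alpha}$ destroy the cancellation.

\subsection{Comparison with the known proof}
In \cite{A26} the whole intensity is placed on one shell $N\le|k|\le2N$, and $N\to\infty$. Passing to the limit requires subcritical estimates for a stochastic Stokes system that are uniform in $N$. They are obtained from Caccioppoli inequalities, localized maximal regularity, quantitative local homogenization and an Avellaneda--Lin iteration. Ye \cite{Y26} has since treated each fixed mean-zero datum in the critical space $H^{1/2}$, by a proof that builds on the homogenization argument of \cite{A26}. We know of no other proof.

We use the freedom in the choice of $\theta$ and divide the intensity equally among many dyadic scales. At a given frequency of $u$, the loss of the $L^r$ cancellation then costs only the intensity of one scale, which is small. The gain is the viscosity produced by all the finer scales together, which is large. The proof becomes a single a priori estimate. From the theory of stochastic PDEs we quote only local well-posedness and Serrin's criterion for a fixed smooth noise (Theorem \ref{t:local}).

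\subsection{Related works}
Galeati \cite{G20} showed that high-frequency transport noise produces a viscosity in a scaling limit. Flandoli and Luo \cite{FL21} used this to control blow-up for the 3D NSEs with noise acting on the vorticity. They also found the limit $\frac35\mu\Delta$ of the projected It\^o--Stratonovich corrector, and Luo \cite{L21} gave rates. The computation of the corrector in Subsection \ref{ss:high} is a variant of theirs. For noise acting on the velocity, hyperviscous equations were treated in \cite{A24,ABL26}.

Several other ideas below have precedents. Estimating each dyadic block in $L^r$ by means of a commutator is the standard method for transport-diffusion equations \cite[Chapter 3]{BCD}, and Lemma \ref{l:coercive} goes back to Danchin \cite{D01} and Planchon \cite{P00}. Noise with many active scales is known to be coercive in negative Sobolev norms \cite{CM26,GGM24}. Luo, Tang and Zhao \cite{LTZ24} detect dissipation through $\ell^p$ norms of the energy spectrum with $p>1$; see also \cite{R25,LT26}. Our $\ell^r$ sum over blocks plays a similar role. Effective diffusivities are built up scale by scale in \cite{ArV25,ABK24}. What appears to be new here is that spreading the noise thinly makes a subcritical estimate for \eqref{eq:NS} perturbative.

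\section{Proof outline}

Fix $r\in(3,4]$ and let $u_j$ be the part of $u$ at frequencies of order $2^j$. The Lyapunov function is
\begin{equation}\label{eq:Phi}
\Phi(u)=\sum_{j\ge0}\|u_j\|_{L^r}^r .
\end{equation}
On mean-zero fields, $\Phi^{1/r}$ is the norm of the subcritical space $B^0_{r,r}$. The noise has intensity $\eta=\mu/\#I$ at each frequency scale $2^i$, where $i$ runs through a large finite set $I$.

\subsection{One block}
The scales are driven by independent Brownian motions, so their contributions to It\^o's formula for $\|u_j\|_{L^r}^r$ add up. A scale $i\le j+2$ transports $u_j$, up to a commutator of relative size $2^{i-j}$. For $i\ge j+3$, the corrector acts on $u_j$ almost as $\frac35\eta\Delta$, and the martingale part involves only the blocks near $u_i$. All errors are summable in $i$, so their total is proportional to $\eta$ and not to $\mu$ (Section \ref{s:block}).

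\subsection{Summing over the blocks}
Because $r>2$, the errors can also be summed in $j$, and the molecular viscosity absorbs them if $\eta$ is small. The block $u_j$ is left with a viscosity of at least $\mu/(j+3)$. Because $r>3$, the factor $j+3$ does no harm in the convective term (Section \ref{s:convective}). For a dissipation functional $\D\ge0$ and a local martingale $\M$ we obtain
\[
\dd\Phi\le-\big(c-C\eta-C\mu^{-1}\Phi^{1/r}\big)\D\,\dd t+\dd\M .
\]
We choose $\mu$ large and then $\eta$ small, and conclude by optional stopping (Section \ref{s:proofs}).

\subsection{Notation}
We write $\|\cdot\|_m$ for the norm of $L^m(\T^3)$ and $\|\cdot\|=\|\cdot\|_r$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $r$. We put $e_\zeta(x)=e^{2\pi\im\zeta\cdot x}$ and $\bar u=\int_{\T^3}u$. The matrix $P_\zeta$ is the orthogonal projection onto $\zeta^\perp$, with $P_0=\mathrm{Id}$. The divergence-free subspaces of the Bessel potential and Besov spaces on $\T^3$ are denoted by $\mathbb H^{s,q}$ and $\mathbb B^s_{q,p}$.

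\section{Preliminaries}

\subsection{The noise and its coefficients}\label{ss:noise}
We use the setting of \cite{FL21,A26}. Split $\Z^3_0$ into disjoint sets $\Z^3_+$ and $\Z^3_-=-\Z^3_+$. Choose orthonormal bases $\{a_{k,1},a_{k,2}\}$ of $k^\perp$ with $a_{-k,\alpha}=a_{k,\alpha}$, and let $\sigma_{k,\alpha}=a_{k,\alpha}e_k$. Given independent standard real Brownian motions $\beta^{k,\alpha}$, set $W^{\pm k,\alpha}=\beta^{k,\alpha}\pm\im\beta^{-k,\alpha}$ for $k\in\Z^3_+$. We call $\theta$ \emph{admissible} if it is real and finitely supported, $\|\theta\|_{\ell^2}=1$, and $\theta_k$ depends only on $|k|$. In that case
\[
\sum_{k,\alpha}\theta_k\sigma_{k,\alpha}W^{k,\alpha}=2\sum_{k,\alpha}\theta_k\xi_{k,\alpha}\beta^{k,\alpha},
\qquad
\xi_{k,\alpha}(x)=
\begin{cases}
a_{k,\alpha}\cos(2\pi k\cdot x),&k\in\Z^3_+,\\
a_{k,\alpha}\sin(2\pi k\cdot x),&k\in\Z^3_-.
\end{cases}
\]

Our coefficients come from the classical $14$-point cubature formula on the sphere \cite{S71}. Let
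\[
\Lambda=\{k\in\Z^3:|k|^2\in\{1,3\}\},\qquad w_k=\tfrac1{15}\ \text{ if }|k|^2=1,\qquad w_k=\tfrac3{40}\ \text{ if }|k|^2=3,
\]
so that $\sum_{k\in\Lambda}w_k=\frac6{15}+\frac{24}{40}=1$. For a finite nonempty set $I\subset\{0,1,2,\dots\}$ define
\begin{equation}\label{eq:theta}
\theta^I_{2^ik}=\Big(\frac{w_k}{\#I}\Big)^{1/2}\quad(i\in I,\ k\in\Lambda),\qquad \theta^I=0\ \text{ elsewhere},\qquad \eta=\frac{\mu}{\#I}.
\end{equation}
A sum of three squares is divisible by $4$ only if all three are even. Hence the lattice points with $|k|^2\in\{4^i,3\cdot4^i\}$ are exactly those of $2^i\Lambda$, and $\theta^I$ is admissible.

\begin{lemma}[Isotropy]\label{l:iso}
If $\zeta\in\R^3$, $v\in\mathbb C^3$ and $\zeta\cdot v=0$, then $\sum_{k\in\Lambda}w_k|P_k\zeta|^2P_kv=\frac25|\zeta|^2v$.
\end{lemma}

\begin{proof}
Put $\hat k=k/|k|$. We have $\sum w_k\hat k_1^4=\frac15$ and $\sum w_k\hat k_1^2\hat k_2^2=\frac1{15}$. By symmetry under permutations and sign changes of the coordinates,
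\[
\sum w_k\hat k_a\hat k_b=\tfrac13\delta_{ab},\qquad
\sum w_k\hat k_a\hat k_b\hat k_c\hat k_d=\tfrac1{15}(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}).
\]
Therefore $\sum w_k\big(|\zeta|^2-(\hat k\cdot\zeta)^2\big)\big(v-(\hat k\cdot v)\hat k\big)=\big(1-\frac13-\frac13+\frac1{15}\big)|\zeta|^2v$.
\end{proof}

\subsection{Helmholtz projection and It\^o form}
The Helmholtz projection is given by $\p(ve_\zeta)=(P_\zeta v)e_\zeta$. It is bounded on $L^r$. With $S_{k,\alpha}=\p(\xi_{k,\alpha}\cdot\nabla)$, the It\^o form of \eqref{eq:NS} is
\begin{equation}\label{eq:Ito}
\dd u=\Big[\Delta u-\p\nabla\cdot(u\otimes u)+3\mu\sum_{k,\alpha}\theta_k^2S_{k,\alpha}^2u\Big]\dd t+\sqrt{6\mu}\sum_{k,\alpha}\theta_kS_{k,\alpha}u\,\dd\beta^{k,\alpha}.
\end{equation}
Every term on the right has mean zero, so $\bar u$ is conserved. The operators $Z_{k,\alpha}=\p(\sigma_{k,\alpha}\cdot\nabla)$ satisfy
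\begin{equation}\label{eq:Z}
\begin{aligned}
S_{k,\alpha}^2+S_{-k,\alpha}^2&=\tfrac12\big(Z_{-k,\alpha}Z_{k,\alpha}+Z_{k,\alpha}Z_{-k,\alpha}\big),\\
Z_{k,\alpha}(ve_\zeta)&=2\pi\im\,(a_{k,\alpha}\cdot\zeta)(P_{\zeta+k}v)e_{\zeta+k}.
\end{aligned}
\end{equation}
Thus the corrector in \eqref{eq:Ito} equals $\frac{3\mu}2\sum\theta_k^2Z_{-k,\alpha}Z_{k,\alpha}u$, which is the form used in \cite{A26}.

For an expression $g(S)$ we abbreviate the weighted sum over the $28$ operators of scale $i$ by
\[
\langle g(S)\rangle_i=\sum_{k\in\Lambda}\sum_{\alpha=1}^2 3w_k\,g(S_{2^ik,\alpha}).
\]
When $\theta=\theta^I$, the corrector is $\eta\sum_{i\in I}\langle S^2\rangle_iu$. From \eqref{eq:Z}, $a_{k,\alpha}\cdot k=0$ and $\sum_\alpha(a_{k,\alpha}\cdot\zeta)^2=|P_k\zeta|^2$, we see that $\langle S^2\rangle_i$ is a Fourier multiplier:
\begin{equation}\label{eq:symbol}
\langle S^2\rangle_i(ve_\zeta)=-6\pi^2\sum_{k\in\Lambda}w_k|P_k\zeta|^2\,(P_\zeta P_{\zeta+2^ik}v)\,e_\zeta .
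\end{equation}

\subsection{Solutions and local theory}
As in \cite[Definition 3.1]{A26}, a \emph{local $(p,q)$-solution} consists of a stopping time $\tau$ and a progressively measurable $\mathbb H^{1,q}$-valued process $u$ on $[0,\tau)$ with the following property. There are stopping times $\tau_N\uparrow\tau$ such that, almost surely, $u\in L^p(0,\tau_N;\mathbb H^{1,q})$, $u\otimes u\in L^p(0,\tau_N;L^q)$, and the integrated form of \eqref{eq:Ito} with initial value $u_0$ holds in $\mathbb H^{-1,q}$ on $[0,\tau_N]$. It is the \emph{unique maximal} $(p,q)$-solution if every local $(p,q)$-solution is a restriction of it.

\begin{theorem}[Local theory; Agresti and Veraar \cite{AV24}]\label{t:local}
Let $p,q\in(2,\infty)$ with $\frac2p+\frac3q<2$. Let $\mu>0$, let $\theta$ be admissible, and let $u_0\in\mathbb B^{1-2/p}_{q,p}$. Then \eqref{eq:NS} has a unique maximal $(p,q)$-solution $(u,\tau)$. Almost surely $\tau>0$ and
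\begin{align}
\label{eq:reg1}
u&\in L^p_\loc([0,\tau);H^{1,q})\cap C([0,\tau);B^{1-2/p}_{q,p}),\\
\label{eq:reg2}
u&\in C^{\vartheta_0}_\loc((0,\tau);C(\T^3))\cap C((0,\tau);C^{\vartheta_1}(\T^3))\quad\text{for all }\vartheta_0<\tfrac12,\ \vartheta_1<\infty.
\end{align}
Moreover, Serrin's criterion holds: for every $s>0$,
\begin{equation}\label{eq:serrin}
\P\Big(s<\tau<\infty,\ \int_s^\tau\|u\|_5^5\,\dd t<\infty\Big)=0 .
\end{equation}
\end{theorem}

See \cite[Theorems 2.4, 2.7 and 2.9]{AV24}, and \cite[Remark 2.5]{AV24} for the independence of the solution from the integrability parameters. The existence and regularity assertions are quoted from the same source in \cite{A26}. A direct proof of the $L^5$ criterion in the $H^{1/2}$ setting is given in \cite[Proposition 3.2]{Y26}. Theorem \ref{t:local} concerns one fixed noise, and it is equally true without noise.

\subsection{Dyadic blocks}
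Fix a real radial $\varphi\in C_c^\infty(\R^3)$, supported in $\{\frac12\le|\zeta|\le2\}$, with $\sum_{j\in\Z}\varphi(2^{-j}\zeta)=1$ for $\zeta\ne0$. For a scalar or matrix-valued $\psi\in C_c^\infty(\R^3)$, the multiplier with symbol $\psi(2^{-j}\zeta)$ is
\begin{equation}\label{eq:kernel}
\psi(2^{-j}D)f(x)=\int_{\R^3}\check\psi(x')f(x-2^{-j}x')\,\dd x' .
\end{equation}
Its norm on any $L^m(\T^3)$ is at most $\|\check\psi\|_{L^1(\R^3)}$. This is at most $C\|\psi\|_{C^4}$ if $\psi$ is supported in $\{|\zeta|\le4\}$. We set $\Delta_j=\varphi(2^{-j}D)$ and $u_j=\Delta_ju$, so that $u=\bar u+\sum_{j\ge0}u_j$. If $f$ has spectrum in $\{|\zeta|\le\lambda\}$ with $\lambda\ge1$, Bernstein's inequalities give
\[
\|\nabla f\|_m\le C\lambda\|f\|_m,\qquad \|f\|_{m'}\le C\lambda^{3/m-3/m'}\|f\|_m\qquad(1\le m\le m').
\]
The operator $\Delta_j\p$ is of the form \eqref{eq:kernel} with $\psi(\zeta)=\varphi(\zeta)P_\zeta$. Inserting $|\xi(x-2^{-j}x')-\xi(x)|\le2^{-j}|x'|\,\|\nabla\xi\|_\infty$ in that formula gives the usual commutator estimate
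\begin{equation}\label{eq:comm}
\big\|\Delta_j\p(\xi\cdot\nabla)f-(\xi\cdot\nabla)\Delta_j\p f\big\|\le C2^{-j}\|\nabla\xi\|_\infty\|\nabla f\| .
\end{equation}

Let $F(f)=\int_{\T^3}|f|^r$. This functional is $C^2$ on $L^r(\T^3;\R^3)$, with $F'(f)g=r\int|f|^{r-2}f\cdot g$ and
\begin{equation}\label{eq:F}
|F'(f)g|\le C\|f\|^{r-1}\|g\|,\qquad |F''(f)(g,h)|\le C\|f\|^{r-2}\|g\|\,\|h\| .
\end{equation}
If $f$ and $\xi$ are smooth, $\nabla\cdot\xi=0$ and $T=\xi\cdot\nabla$, then
\begin{equation}\label{eq:cancel}
F'(f)Tf=\int T(|f|^r)=0,\qquad F'(f)T^2f+F''(f)(Tf,Tf)=\int T^2(|f|^r)=0 .
\end{equation}

\begin{lemma}[Dissipation of a block]\label{l:coercive}
For all $j\ge0$ we have $F'(u_j)\Delta u_j\le-c\,4^j\|u_j\|^r$.
\end{lemma}

\begin{proof}
Let $f=u_j$ and $Q=\int|f|^{r-2}|\nabla f|^2$. Integration by parts gives $F'(f)\Delta f\le-rQ$. Write $f=\nabla\cdot g$ with $g=\nabla\Delta^{-1}f$. By \eqref{eq:kernel}, $\|g\|\le C2^{-j}\|f\|$. H\"older's inequality now yields
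\[
\|f\|^r=-\int\nabla(|f|^{r-2}f):g\le(r-1)\,Q^{1/2}\|f\|^{r/2-1}\|g\|\le C2^{-j}Q^{1/2}\|f\|^{r/2},
\]
so $Q\ge c\,4^j\|f\|^r$.
\end{proof}

To a smooth field $u$ we attach the two sequences
\[
y_j=\|u_j\|,\qquad z_j=\sum_{l\ge0}\min\{1,2^{l-j}\}\,y_l\ \ge\ y_j\qquad(j\ge0).
\]
The sequence $2^{2j/r}z_j$ is the convolution of $2^{2j/r}y_j$ with $\big(2^{2n/r}\min\{1,2^{-n}\}\big)_{n\in\Z}$. The latter is summable because $0<2/r<1$. By Young's inequality,
\begin{equation}\label{eq:hardy}
\sum_{j\ge0}4^jz_j^r\le C\sum_{j\ge0}4^jy_j^r .
\end{equation}

\section{Statement of the main results}

The first result is \cite[Theorem 4.1]{A26}.

\begin{theorem}[Global smooth solutions with high probability]\label{t:main}
Let $p,q\in(2,\infty)$ with $\frac2p+\frac3q<2$, let $M\ge1$ and let $\varepsilon\in(0,1)$. There are $\mu>0$ and an admissible (in particular, finitely supported) $\theta$ with the following property. Whenever
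\[
u_0\in\mathbb B^{1-2/p}_{q,p}\qquad\text{and}\qquad\|u_0\|_{B^{1-2/p}_{q,p}}\le M,
\]
the unique maximal $(p,q)$-solution $(u,\tau)$ of \eqref{eq:NS} satisfies
\[
\P(\tau=\infty)>1-\varepsilon
\]
and has the regularity \eqref{eq:reg1}--\eqref{eq:reg2}.
\end{theorem}

We deduce it from a quantitative statement. Given $p$ and $q$ as above, fix $r\in(3,4]$ so close to $3$ that $\frac2p+\frac3q<1+\frac3r$. Then $\delta=1-\frac2p-(\frac3q-\frac3r)_+$ is positive. Bernstein's inequality (or H\"older's, if $q\ge r$) gives $\|u_j\|\le C_{p,q}2^{-\delta j}\|u\|_{B^{1-2/p}_{q,p}}$. So the seminorm $\Phi^{1/r}$ defined by \eqref{eq:Phi} satisfies
\begin{equation}\label{eq:embed}
\Phi(u)^{1/r}\le K\|u\|_{B^{1-2/p}_{q,p}},\qquad K=K(p,q,r).
\end{equation}

\begin{theorem}[Quantitative version with exponential decay]\label{t:quant}
Let $p,q,r$ be as above. There are $C_0\ge1$ and $c_0>0$, depending only on $r$, such that the following holds. Let $A>0$, let $n\ge1$ be an integer, and suppose that
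\[
\mu\ge C_0A,\qquad \#I\ge C_0\,n\mu,\qquad\theta=\theta^I .
\]
Then, for every $u_0\in\mathbb B^{1-2/p}_{q,p}$ with $\Phi(u_0)\le A^r$, the unique maximal $(p,q)$-solution satisfies
\[
\P\Big(\tau=\infty\ \text{ and }\ \Phi(u(t))\le2A^re^{-c_0\mu t}\text{ for all }t\ge0\Big)\ge1-2^{-n}.
\]
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item (Size of the noise) In Theorem \ref{t:main} one can take $\mu$ proportional to $M$ and independent of $\varepsilon$, with $O(M\log(2/\varepsilon))$ nonzero coefficients $\theta_k$. Only the cardinality of $I$ matters, so all of the noise may be placed above any prescribed frequency.
\item (Other coefficients) The proof in \cite{A26} shows in addition that coefficients supported on a single high shell are a valid choice in Theorem \ref{t:main}, and it identifies their scaling limit. Our argument needs a small intensity on each scale and does not address that choice.
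\end{itemize}
\end{remark}

\section{Effective viscosity of a dyadic block}\label{s:block}

In this section and the next, $u$ is a fixed smooth, real, divergence-free field. An operator $S=S_{2^ik,\alpha}$ enters It\^o's formula for $F(u_j)$ through
\[
G_j(S)=F'(u_j)\Delta_jSu,\qquad H_j(S)=F'(u_j)\Delta_jS^2u+F''(u_j)(\Delta_jSu,\Delta_jSu).
\]
The first quantity appears in the martingale part and the second in the drift. The main estimate of the paper is the following, in which $C$ does not depend on $I$.

\begin{proposition}[Action of the noise on one block]\label{p:block}
For every finite set $I\subset\{0,1,2,\dots\}$ and every $j\ge0$,
\begin{align}
\label{eq:H}
\sum_{i\in I}\langle H_j(S)\rangle_i&\le\tfrac35\,\#\{i\in I:i\ge j+3\}\,F'(u_j)\Delta u_j+C4^jz_j^r,\\
\label{eq:G}
\sum_{i\in I}\langle|G_j(S)|\rangle_i&\le C2^jy_j^{r-1}z_j .
\end{align}
\end{proposition}

We treat the scales $i\le j+2$ and $i\ge j+3$ in turn. In both cases $S=\p T$, where $T=\xi\cdot\nabla$ and $\xi=\xi_{2^ik,\alpha}$ with $k\in\Lambda$. Thus $\|\xi\|_\infty\le1$ and $\|\nabla\xi\|_\infty\le C2^i$. The operators $S$ and $T$ shift frequencies by $\pm2^ik$, where $1\le|k|\le\sqrt3$.

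\subsection{Low-frequency noise}
Let $i\le j+2$. The shifts are then shorter than $2^{j+3}$, and $S$ annihilates constants. Hence $\Delta_ju$, $\Delta_jSu$ and $\Delta_jS^2u$ depend only on the modes of $u$ with $0<|\zeta|\le2^{j+5}$. They are unchanged if we replace $u$ by
\[
v=\sum_{l=0}^{j+5}u_l,\qquad\text{for which}\qquad\|\nabla v\|\le C\sum_{l=0}^{j+5}2^ly_l\le C2^jz_j .
\]
Let $R=\Delta_j\p T-T\Delta_j\p$. For divergence-free $f$ we have $\Delta_jSf=T\Delta_jf+Rf$. Taking $f=v$ and then $f=Sv$ gives
\[
\Delta_jSu=Tu_j+Rv,\qquad\Delta_jS^2u=T^2u_j+TRv+RSv .
\]
By \eqref{eq:cancel}, the terms without $R$ cancel in $G_j$ and $H_j$, and we are left with
\[
G_j(S)=F'(u_j)Rv,\qquad H_j(S)=F'(u_j)(TRv+RSv)+F''(u_j)(2Tu_j+Rv,Rv).
\]
The fields $u_j$, $Rv$ and $Sv$ have spectrum in a ball of radius $C2^j$, and $\|Sv\|\le C\|\nabla v\|$. So \eqref{eq:comm} and Bernstein's inequality give
\[
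\|Tu_j\|\le C2^jy_j,\qquad\|Rv\|\le C2^iz_j,\qquad\|TRv\|+\|RSv\|\le C2^{i+j}z_j .
\]
Using \eqref{eq:F} and $y_j\le z_j$, we conclude that
\begin{equation}\label{eq:low}
|G_j(S)|\le C2^iy_j^{r-1}z_j,\qquad|H_j(S)|\le C2^{i+j}z_j^r\qquad(i\le j+2).
\end{equation}

\subsection{High-frequency noise}\label{ss:high}
Let $i\ge j+3$. A mode $\zeta$ of $u$ contributes to $\Delta_jSu=\Delta_j\p\nabla\cdot(u\otimes\xi)$ only if it lies within distance $2^{j+1}\le2^{i-2}$ of $\pm2^ik$. Since $\sqrt3+\frac14<2$, this forces $2^{i-1}\le|\zeta|\le2^{i+1}$. We may therefore replace $u$ by $u_{i-1}+u_i+u_{i+1}$ in this expression, which gives
\begin{equation}\label{eq:high1}
\|\Delta_jSu\|\le C2^j\wt y_i,\qquad\wt y_i=y_{i-1}+y_i+y_{i+1}.
\end{equation}

Next we consider the corrector. By \eqref{eq:symbol}, $\langle S^2\rangle_i$ commutes with $\Delta_j$. If $P_{\zeta+2^ik}$ is replaced by $P_k$ in \eqref{eq:symbol}, Lemma \ref{l:iso} shows that the resulting operator equals $\frac35\Delta$ on divergence-free fields. Fix $\chi\in C_c^\infty(\{\frac14<|\zeta|<4\})$ with $\chi=1$ on the support of $\varphi$, and put $h=2^{j-i}\le\frac18$. Then
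\begin{gather*}
\langle S^2\rangle_iu_j-\tfrac35\Delta u_j=4^j\psi_h(2^{-j}D)u_j,\\
\psi_h(\zeta)=-6\pi^2\chi(\zeta)\sum_{k\in\Lambda}w_k|P_k\zeta|^2P_\zeta\,(P_{k+h\zeta}-P_k).
\end{gather*}
For $0\le h\le\frac18$ and $|\zeta|\le4$ we have $|k+h\zeta|\ge\frac12$. So $\psi_h(\zeta)$ is smooth jointly in $(h,\zeta)\in[0,\frac18]\times\R^3$. As $\psi_0=0$, it follows that $\|\psi_h\|_{C^4}\le Ch$, and \eqref{eq:kernel} gives
\begin{equation}\label{eq:high2}
\big\|\Delta_j\langle S^2\rangle_iu-\tfrac35\Delta u_j\big\|\le C2^{j-i}4^jy_j .
\end{equation}
From \eqref{eq:F}, \eqref{eq:high1} and \eqref{eq:high2} we obtain, for $i\ge j+3$,
\begin{equation}\label{eq:high}
\begin{aligned}
|G_j(S)|&\le C2^jy_j^{r-1}\wt y_i,\\
\langle H_j(S)\rangle_i&\le\tfrac35F'(u_j)\Delta u_j+C4^j\big(2^{j-i}y_j^r+y_j^{r-2}\wt y_i^{\,2}\big).
\end{aligned}
\end{equation}

\subsection{Summation over the scales -- Proof of Proposition \ref{p:block}}
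Sum \eqref{eq:low} and \eqref{eq:high} over $i\in I$. The bounds \eqref{eq:H} and \eqref{eq:G} follow from $y_j\le z_j$ and
\[
\sum_{i\le j+2}2^i\le2^{j+3},\qquad\sum_{i\ge j+3}2^{j-i}\le1,\qquad\Big(\sum_{i\ge j+3}\wt y_i^{\,2}\Big)^{1/2}\le\sum_{i\ge j+3}\wt y_i\le3z_j .
\]
This proves the proposition. \qed

\section{Control of the convective term}\label{s:convective}

Let $\mu$, $I$ and $\eta$ be related by \eqref{eq:theta}. In view of \eqref{eq:H}, we define the effective viscosity of the $j$-th block and the total dissipation by
\[
\nu_j=1+\tfrac35\eta\,\#\{i\in I:i\ge j+3\},\qquad\D(u)=\sum_{j\ge0}\nu_j4^jy_j^r .
\]
We also put $N_j=F'(u_j)\Delta_j\p\nabla\cdot(u\otimes u)$, and we write $\Phi$ and $\D$ for $\Phi(u)$ and $\D(u)$.

\begin{proposition}[Bounds in terms of the dissipation]\label{p:conv}
If $\eta\le1$, then
\[
\mu\Phi\le3\D,\qquad\|u-\bar u\|_5^5\le C\mu^{-1}\Phi^{5/r-1}\D,\qquad\sum_{j\ge0}|N_j|\le C\mu^{-1}\Phi^{1/r}\D .
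\]
\end{proposition}

\begin{proof}
At most $j+3$ elements of $I$ are smaller than $j+3$. Hence
\[
\mu=\eta\,\#I\le(j+3)+\tfrac53(\nu_j-1)\le(j+3)\nu_j .
\]
Since $j+3\le3\cdot4^j$, this proves the first inequality. With $E=\D/\mu$ it also gives $y_j^r\le(j+3)4^{-j}E$. Interpolating with $y_j^r\le\Phi$, we find
\begin{equation}\label{eq:y}
y_j\le(j+3)^\gamma\,2^{-2\gamma j}\,\Phi^{1/r-\gamma}E^\gamma\qquad(0\le\gamma\le1/r).
\end{equation}
Let $v=u-\bar u$. For $\gamma$ in this range, Bernstein's inequality and \eqref{eq:y} yield
\begin{equation}\label{eq:Lb}
\|v\|_b\le C\sum_{j\ge0}2^{j(3/r-3/b)}y_j\le C_{r,b,\gamma}\,\Phi^{1/r-\gamma}E^\gamma\qquad\text{if }\ 0\le\tfrac3r-\tfrac3b<2\gamma .
\end{equation}
The choice $b=5$, $\gamma=\frac15$ is allowed because $3<r\le4$. It gives the second inequality.

For the third, use $r>3$ to fix $m$ with
\[
\tfrac4r<\tfrac3m<1+\tfrac1r .
\]
As $r\le4$, we have $1<m<r<2m$. Thus \eqref{eq:Lb} applies with $b=2m$ and $\gamma=\frac1{2r}$, and gives $\|v\|_{2m}^2\le C\Phi^{1/r}E^{1/r}$. Now $\nabla\cdot(u\otimes u)=(\bar u\cdot\nabla)v+\nabla\cdot(v\otimes v)$. The first term contributes $F'(u_j)(\bar u\cdot\nabla)u_j=0$ to $N_j$. For the second we use Bernstein's inequality from $L^m$ to $L^r$, and then \eqref{eq:y} with $\gamma=\frac1r$:
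\[
|N_j|\le Cy_j^{r-1}\,2^{j(1+3/m-3/r)}\|v\|_{2m}^2\le C(j+3)\,2^{j(3/m-1-1/r)}\,\Phi^{1/r}E .
\]
The right-hand side is summable in $j$ by the choice of $m$.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{The supermartingale -- Proof of Theorem \ref{t:quant}}
Let $(u,\tau)$ be the solution given by Theorem \ref{t:local}. The quantities of Sections \ref{s:block} and \ref{s:convective} are now evaluated at $u(t)$, which is smooth for $0<t<\tau$. Note that $\eta\le1/(C_0n)\le1$.

\smallskip
\emph{Step 1: It\^o's formula.}
Fix $s>0$. On $\{\tau>s\}$ define, for integers $N>s$,
\[
T_N=N\wedge\inf\{t\in[s,\tau):\|u(t)\|_{C^2}\ge N\},\qquad\inf\emptyset=\tau .
\]
Almost surely on this event, $T_N\uparrow\tau$ by \eqref{eq:reg2}, and $T_N<\tau$ by \eqref{eq:serrin}.

Applying $\Delta_j$ to \eqref{eq:Ito} shows that $u_j$ is a continuous semimartingale with values in a finite-dimensional space. So the classical It\^o formula applies to $F(u_j)$. For $s\le t<T_N$ we have $\|u\|_{C^2}\le N$ and $y_j\le C2^{-j}N$. By \eqref{eq:F}, all integrands in the formula are then bounded by a deterministic geometric sequence in $j$. We may therefore sum over $j$, and we obtain $\dd\Phi=\mathcal A\,\dd t+\dd\M$ on $[s,T_N]$. Here $\M$ is a stochastic integral with bounded integrands, and
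\begin{align*}
\mathcal A&=\sum_{j\ge0}\Big(F'(u_j)\Delta u_j-N_j+\eta\sum_{i\in I}\langle H_j(S)\rangle_i\Big),\\
\frac{\dd[\M]}{\dd t}&=2\eta\sum_{i\in I}\Big\langle\Big(\sum_{j\ge0}G_j(S)\Big)^2\Big\rangle_i .
\end{align*}

\emph{Step 2: Drift and quadratic variation.}
By \eqref{eq:H},
\[
\mathcal A\le\sum_{j\ge0}\Big(\nu_jF'(u_j)\Delta u_j+C\eta4^jz_j^r+|N_j|\Big).
\]
We bound the three terms by Lemma \ref{l:coercive}, by \eqref{eq:hardy} together with $\nu_j\ge1$, and by Proposition \ref{p:conv}. This gives
\begin{equation}\label{eq:drift}
\mathcal A\le-\big(c_1-C_1\eta-C_1\mu^{-1}\Phi^{1/r}\big)\D,
\end{equation}
with $c_1,C_1>0$ depending only on $r$. The weights in $\langle\cdot\rangle_i$ are at least $\frac15$, so the sum of squares in $[\M]$ is at most a constant times the square of the corresponding sum of absolute values. From \eqref{eq:G}, $y_j\le z_j$, the Cauchy--Schwarz inequality and \eqref{eq:hardy}, we get, after enlarging $C_1$,
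\begin{equation}\label{eq:bracket}
\frac{\dd[\M]}{\dd t}\le C\eta\Big(\sum_{j\ge0}2^jy_j^{r-1}z_j\Big)^2\le C\eta\Big(\sum_{j\ge0}y_j^{r/2}\,2^jz_j^{r/2}\Big)^2\le C_1\eta\,\Phi\,\D .
\end{equation}
We now fix $c_0=c_1/12$ and $C_0=\max\{1,12C_1/c_1\}$.

\smallskip
\emph{Step 3: Optional stopping.}
By \eqref{eq:reg1} and \eqref{eq:embed}, the process $X_t=e^{c_0\mu t}\Phi(u(t))$ is continuous on $[0,\tau)$, and $X_0\le A^r$. Hence the stopping time
\[
\rho=\inf\{t\in[0,\tau):X_t\ge2A^r\},\qquad\inf\emptyset=\tau,
\]
is almost surely positive. Before time $\rho$ we have $\Phi^{1/r}\le2A$. Let $\kappa\in\{1,n\}$. By It\^o's formula, \eqref{eq:drift}, \eqref{eq:bracket} and $\mu\Phi\le3\D$, the drift of $X^\kappa$ on $[s,\rho\wedge T_N)$ is at most
\[
-\kappa X^{\kappa-1}e^{c_0\mu t}\Big(c_1-3c_0-C_1\kappa\eta-\frac{2C_1A}{\mu}\Big)\D\le-\frac{c_1}2X^{\kappa-1}\D .
\]
The last inequality uses $\kappa\eta\le1/C_0$ and $A/\mu\le1/C_0$. The stochastic integral has bounded integrands on this interval, and the event $\{\rho>s\}$ is known at time $s$. Taking expectations gives
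\begin{equation}\label{eq:stop}
\E\Big[\one_{\{\rho>s\}}\Big(X^\kappa_{\rho\wedge T_N}+\frac{c_1}2\int_s^{\rho\wedge T_N}X^{\kappa-1}\D\,\dd t\Big)\Big]\le\E\big[\one_{\{\rho>s\}}X_s^\kappa\big].
\end{equation}
Let $N\to\infty$ and then $s\downarrow0$. The right-hand side tends to $X_0^\kappa\le A^{r\kappa}$ by bounded convergence. On $\{s<\rho<\tau\}$ we have $X_{\rho\wedge T_N}=2A^r$ for large $N$. Fatou's lemma, applied to \eqref{eq:stop} with $\kappa=n$ and with $\kappa=1$, therefore gives
\[
\P(\rho<\tau)\le2^{-n}\qquad\text{and}\qquad\E\int_0^\rho\D\,\dd t\le\frac{2A^r}{c_1}.
\]

\emph{Step 4: Conclusion.}
On $\{\rho=\tau\}$ we have $\Phi(u(t))\le2A^re^{-c_0\mu t}$ for all $t<\tau$. By Proposition \ref{p:conv}, Step 3 and the conservation of the mean, almost surely on this event
\[
\int_0^\tau\|u-\bar u_0\|_5^5\,\dd t\le C\mu^{-1}A^{5-r}\int_0^\rho\D\,\dd t<\infty .
\]
Since $\tau>0$, Serrin's criterion \eqref{eq:serrin} for all rational $s>0$ shows that $\tau=\infty$ almost surely on $\{\rho=\tau\}$. This event has probability at least $1-2^{-n}$. \qed

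\subsection{Global smooth solutions -- Proof of Theorem \ref{t:main}}
Let $r$ and $K$ be as in \eqref{eq:embed}. Put $A=KM$ and $\mu=C_0A$. Choose $n$ with $2^{-n}<\varepsilon$ and any finite set $I$ with $\#I\ge C_0n\mu$, and let $\theta=\theta^I$. These choices do not depend on $u_0$. If $\|u_0\|_{B^{1-2/p}_{q,p}}\le M$, then $\Phi(u_0)\le A^r$, and Theorem \ref{t:quant} gives $\P(\tau=\infty)\ge1-2^{-n}>1-\varepsilon$. The regularity \eqref{eq:reg1}--\eqref{eq:reg2} is part of Theorem \ref{t:local}. \qed

\end{document}
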